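\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\axis}{axis}
\DeclareMathOperator{\tw}{tw}
\newcommand{\F}{{\mathbb{F}_n}}
\newcommand{\Out}{\out(\F)}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\from}{\colon\thinspace}

\begin{document}

\title[Back-tracking in sub-factors]{A short proof that quasi-geodesics in $\Out$ back-track in sub-factors}
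\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qing and Rafi found elements of $\Out$ that cannot be reached from the identity by a quasi-geodesic without back-tracking in a free factor. We give a short, elementary proof of their theorem by following the overlap of two axes in a Cayley tree. The same estimate recovers their lower bounds for the length of a folding sequence in terms of relative twisting, as a single inequality with better constants.
\end{abstract}

\maketitle

\section{Introduction}

Fix a basis $S=\{s_1,\dots,s_n\}$ of the free group $\F$. The outer automorphism group $\Out$ is generated by the permutations and inversions of $S$ and by the transvections
\[
s_i\mapsto s_is_j \qquad\text{and}\qquad s_i\mapsto s_js_i \qquad (i\neq j),
\]
each of which fixes the rest of $S$. We write $\Vert\phi\Vert$ for the word length of $\phi$ and use the metric $d(\phi,\phi')=\Vert\phi^{-1}\phi'\Vert$. This note gives new proofs of two theorems of Qing and Rafi \cite{QR} about efficient paths in this metric.

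An element $\phi\in\Out$ determines a basis $\phi(S)$ up to conjugation, that is, a labeled rose. A path in the Cayley graph of $\Out$ becomes a \emph{folding sequence}, in which consecutive bases differ by one Nielsen move. For a \emph{loop} $\alpha$, meaning a nontrivial conjugacy class, let $\ell_X(\alpha)$ be its cyclically reduced length in the basis $X$. Clay and Pettet \cite{CP} used the Guirardel core \cite{Gui} to define a relative twisting number around $\alpha$; we use the version $\tw_\alpha$ from \cite{QR}, recalled in Section~\ref{Sec:Core}. The first theorem says that twisting around a long loop is slow.

\begin{introthm}\label{Intro:twist}
Let $X_m,\dots,X_0$ be a folding sequence, and let $\alpha$ be a loop with $\ell_{X_i}(\alpha)\geq L\geq 1$ for all $i$. Then
\[
m\geq \tw_\alpha(X_m,X_0)\,\big\lfloor\log_2(L+1)\big\rfloor .
\]
\end{introthm}

Qing and Rafi proved that $m\geq\tw_\alpha$ always, and that $m\geq\tw_\alpha\cdot\log_5(L/50)$ when $L>50$. Theorem~\ref{Intro:twist} contains both bounds. They also gave an example showing that the order $\log L$ is optimal.

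Their main theorem contrasts $\Out$ with the mapping class group. There, by the work of Masur and Minsky \cite{MM}, any two points are joined by a uniform quasi-geodesic whose shadow in the curve graph of each subsurface is a reparameterized quasi-geodesic. For a free factor $\calA$ of $\F$ there is an analogous shadow map $\Theta_\calA$ from $\Out$ to the free factor graph $\calF(\calA)$, but the analogous statement is false.

\begin{introthm}[Qing--Rafi]\label{Intro:backtrack}
Let $\calA=\langle s_1,\dots,s_k\rangle$ with $2\leq k<n$, and let $K_1,C_1,K_2,C_2>0$. There is $\phi\in\Out$ such that no $(K_1,C_1)$--quasi-geodesic $p$ from $\id$ to $\phi$ has a shadow $\Theta_\calA\circ p$ that is a reparameterized $(K_2,C_2)$--quasi-geodesic.
\end{introthm}

In \cite{QR}, where the proof is written for $k=2$ and $n=3$, this is deduced from the logarithmic twisting bound. That bound is proved one fold at a time. One determines how a fold changes the partitions of $\partial\F$ given by edges, follows the end edges of a slice of the core through several cases, and then iterates an inequality for the integer and fractional parts of the twist.

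We replace all of this by one estimate that treats many folds at once (Proposition~\ref{Prop:overlap}). If the axis of $u$ runs along $N$ periods of the axis of $w$, then after $r$ folds it still does so, except for at most $2^r-1$ edges. So if $w$ is long, the $r$ folds together remove at most one period. Theorem~\ref{Intro:backtrack} follows directly, with no use of the core or of Theorem~\ref{Intro:twist}. Beyond basic facts about trees, we quote only that $\calF(\calA)$ is connected and unbounded. For $k=2$ it is the Farey graph.

The automorphism $\phi$, the upper bound on its length, and the observation that a bounded shadow keeps the twisting loop long all come from \cite{QR}. Alibegovi\'c \cite{Ali} bounded word length in $\Out$ from below by counting powers in a cyclic word, using bounded cancellation once for each generator. Our argument refines hers by taking the length of the repeated word into account. Overlaps with an axis are also the basis of the algebraic twisting number in \cite{CP}. Lemma~\ref{Lem:cancel} is a form of the bounded cancellation lemma of Grayson and Thurston \cite{Coo}, and proving such a lemma by induction on folds is a standard idea; see \cite{BFH}.

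\section{Background}

\subsection{Bases and trees}
For a basis $X$ of $\F$, let $T_X$ be the Cayley tree, with vertex set $\F$ and an edge from $g$ to $gx$ for each $g\in\F$ and $x\in X$. All these trees have the same vertices and the same space of ends $\partial\F$. A set $E\subset\F$ is \emph{connected in $T_X$} if it is the vertex set of a subtree. We identify a subtree with its vertex set, and write $|J|$ for the number of edges of a subtree $J$. An element $w\neq1$ acts on $T_X$ on the left and translates a line $\axis_X(w)$ by $\ell_X(w)$.

Permuting or inverting elements of $X$ does not change $T_X$. The map $g\mapsto gh^{-1}$ is an equivariant isometry $T_X\to T_{hXh^{-1}}$ that fixes $\partial\F$ pointwise. None of the quantities we measure is affected by these changes, so we regard bases up to permutation, inversion and conjugation.

\subsection{Free factor graphs and shadows}
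Let $\calA$ be a free factor of rank $k\geq2$. The vertices of $\calF(\calA)$ are the conjugacy classes of nontrivial proper free factors of $\calA$. For $k\geq3$, edges correspond to inclusions. For $k=2$, edges correspond to bases of $\calA$, which gives the Farey graph. In either case $\Aut(\calA)$ acts by isometries, and $\calF(\calA)$ is connected and has infinite diameter (see \cite{KL,BBC} for $k\geq3$). We denote its metric by $d_\calA$ and regard a primitive element $w\in\calA$ as the vertex $[\langle w\rangle]$. Every vertex is within distance $1$ of such a vertex.

As in \cite{QR}, the \emph{shadow} $\Theta_\calA(\phi)$ of $\phi\in\Out$ is a primitive element of $\calA$ that minimizes $\ell_{\phi(S)}$. Ties may be broken arbitrarily. The following lemma is standard; an explicit constant can be found in \cite[Lemma 3.3]{BF}.

\begin{lemma}\label{Lem:short}
For each $L$ there is $M(L)$ such that $d_\calA(\Theta_\calA(\phi),w)\leq M(L)$ whenever $w$ is primitive in $\calA$ and $\ell_{\phi(S)}(w)\leq L$.
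\end{lemma}

\begin{proof}
Take the quotient by $\calA$ of the minimal $\calA$--invariant subtree of $T_{\phi(S)}$, and erase the vertices of valence two. The result is a graph $G$ of rank $k$ with all valences at least three, in which $w$ and $\Theta_\calA(\phi)$ are immersed loops of at most $L$ edges. Up to isomorphism there are finitely many such triples of a graph and two loops. The triple determines the distance in question, since two identifications of $\pi_1(G)$ with $\calA$ differ by an element of $\Aut(\calA)$.
\end{proof}

\subsection{Convex hulls and the intersection core}\label{Sec:Core}
If $P\subset\partial\F$ has at least two points, its \emph{hull} $H_X(P)$ is the union of the lines in $T_X$ with both ends in $P$. An edge lies in $H_X(P)$ exactly when $P$ has points on both sides of it. Thus $H_X(P)$ is the smallest subtree that accumulates on every point of $P$. For example, $\axis_X(u)$ is the hull of the two fixed points $u^{\pm\infty}$ of $u$.

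The rest of this subsection is needed only for Theorem~\ref{Intro:twist}. An edge $e_0$ of $T_{X_0}$ divides $\partial\F$ into two sets $\partial^+e_0$ and $\partial^-e_0$. For an edge $e$ of $T_X$, the product $e\times e_0$ is a square of the Guirardel core when each of these sets has points on both sides of $e$. In other words, the slice of the core over $e_0$ consists of the edges of $H_X(\partial^+e_0)\cap H_X(\partial^-e_0)$. The \emph{relative twisting number} of \cite{QR} measures how far a slice runs along an axis of $\alpha$:
\begin{equation}\label{Eq:tw}
\tw_\alpha(X,X_0)=\max_{e_0\subset T_{X_0},\ w\in\alpha}
\left\lfloor\frac{\big|\axis_X(w)\cap H_X(\partial^+e_0)\cap H_X(\partial^-e_0)\big|}{\ell_X(w)}\right\rfloor .
\end{equation}

\subsection{Folding for roses}
A \emph{fold along $x$} changes a basis $X$ by replacing $y$ with $x^{-1}y$, where $x,y\in X^{\pm1}$ and $y\neq x^{\pm1}$. It is undone by a fold along $x^{-1}$. If $\sigma$ is a transvection, then $\phi\sigma(S)$ is obtained from $\phi(S)$ by one fold. Hence $\phi(S)$ and $\phi'(S)$ are related by at most $d(\phi,\phi')$ folds. We need only one property of a fold.

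\begin{lemma}\label{Lem:fold}
Let $Y$ be obtained from $X$ by a fold along $x$. If $E$ is connected in $T_X$, then $E\{1,x\}=E\cup Ex$ is connected in $T_Y$.
\end{lemma}

\begin{proof}
Each $gx$ is adjacent to $g$ in $T_Y$. Every edge of $T_X$ is an edge of $T_Y$, except for the edges $\{g,gy\}$. The ends of such an edge are joined in $T_Y$ by the path $g,\,gx,\,gy$.
\end{proof}

\section{Twisting estimate}

\begin{definition}\label{Def:overlap}
Fix $w\neq1$ in $\F$ and sets $P,Q\subset\partial\F$, each with at least two points. The \emph{overlap} in the basis $X$ is
\[
\tau(X)=\frac{\big|\axis_X(w)\cap H_X(P)\cap H_X(Q)\big|}{\ell_X(w)}.
\]
\end{definition}

For Theorem~\ref{Intro:backtrack} we will take $P=Q=\{u^{\pm\infty}\}$. Then $\tau$ is the number of periods of $w$ shared by the axes of $w$ and $u$.

\begin{proposition}\label{Prop:overlap}
Let $Y$ be obtained from $X$ by at most $r$ folds. If $\tau(X)\geq N$ for an integer $N$, then
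\[
\tau(Y)\geq N-\frac{2^r-1}{\ell_Y(w)}.
\]
\end{proposition}

We first compare hulls in the two trees.

\begin{lemma}\label{Lem:cancel}
Let $Y$ be obtained from $X$ by $r$ folds. There is a set $D\subset\F$ of diameter at most $2^r-1$ in $T_Y$ such that, for every $P$ and every vertex $g$ of $H_X(P)$, the set $gD$ meets $H_Y(P)$.
\end{lemma}

\begin{proof}
Let the folds be along $x_1,\dots,x_r$, in this order, and put
\[
D=\{1,x_1\}\{1,x_2\}\cdots\{1,x_r\}.
\]
This set has at most $2^r$ elements. It is connected in $T_Y$, by Lemma~\ref{Lem:fold} applied $r$ times starting from $E=\{1\}$. This bounds its diameter.

Now undo the folds, starting from $E=H_Y(P)$. By the same lemma, the set
\[
H_Y(P)\,\{1,x_r^{-1}\}\cdots\{1,x_1^{-1}\}=H_Y(P)\,D^{-1}
\]
is connected in $T_X$. It contains the vertices of $H_Y(P)$, so it accumulates on every point of $P$, and therefore it contains $H_X(P)$. Finally, $g\in H_Y(P)D^{-1}$ means that $gD$ meets $H_Y(P)$.
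\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:overlap}]
Write $\ell=\ell_Y(w)$ and $b=2^r-1$. We may assume that $N\ell>b$, as otherwise there is nothing to prove. Since $\tau(X)\geq N$, there is a vertex $g$ such that $g$ and $w^Ng$ both lie in $H_X(P)\cap H_X(Q)$. By Lemma~\ref{Lem:cancel}, each of $H_Y(P)$ and $H_Y(Q)$ meets both $gD$ and $w^NgD$, where $D$ has diameter at most $b$ in $T_Y$.

Identify $\axis_Y(w)$ with $\mathbb{R}$ so that $w$ acts by adding $\ell$. The nearest point projection to this axis is $1$--Lipschitz and commutes with $w$. It therefore sends $gD$ into some interval $[a,\,a+b]$, and $w^NgD$ into $[a+N\ell,\,a+b+N\ell]$. A subtree that meets both sets must contain the segment $[a+b,\,a+N\ell]$ between these intervals. Hence $\tau(Y)\geq(N\ell-b)/\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Intro:twist}]
Let $N=\tw_\alpha(X_m,X_0)$. Choose $e_0$ and $w$ realizing the maximum in \eqref{Eq:tw}, and take $P=\partial^+e_0$ and $Q=\partial^-e_0$. Then $\tau(X_m)\geq N$. Also $\tau(X_0)=0$, because in $T_{X_0}$ the two hulls lie on opposite sides of $e_0$.

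Put $r=\lfloor\log_2(L+1)\rfloor\geq1$ and write $m=qr+j$ with $0\leq j<r$. Since $2^r-1\leq L$, applying Proposition~\ref{Prop:overlap} to $q$ successive blocks of $r$ folds gives $\tau(X_j)\geq N-q$. Applying it to the last $j$ folds gives
\[
0=\tau(X_0)\geq N-q-\frac{2^j-1}{L}>N-q-1 .
\]
So $q\geq N$, and $m\geq Nr$.
\end{proof}

\section{Quasi-geodesics in $\Out$}

Let $p$ be a map to a metric space, defined on $[0,m]$ or, when $m$ is an integer, on $\{0,\dots,m\}$. It is a \emph{$(K,C)$--quasi-geodesic} if, for all $i$ and $j$,
\[
\frac{|i-j|-C}{K}\leq d\big(p(i),p(j)\big)\leq K|i-j|+C .
\]
It is a \emph{reparameterized} $(K,C)$--quasi-geodesic if it becomes a $(K,C)$--quasi-geodesic after a change of parameter, or is the restriction of such a map to $\{0,\dots,m\}$. If the endpoints of a $(K,C)$--quasi-geodesic are at distance at most $2$, then its domain has length at most $2K+C$. So a reparameterized $(K,C)$--quasi-geodesic with such endpoints has diameter at most $K(2K+C)+C$. Theorem~\ref{Intro:backtrack} is therefore a consequence of the next statement, with $(K,C)=(K_1,C_1)$ and $\Delta=K_2(2K_2+C_2)+C_2$.

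\begin{theorem}\label{Thm:backtrack}
Let $\calA=\langle s_1,\dots,s_k\rangle$ with $2\leq k<n$, and let $K,C,\Delta>0$. There is $\phi\in\Out$ with $d_\calA\big(\Theta_\calA(\id),\Theta_\calA(\phi)\big)\leq2$ such that every $(K,C)$--quasi-geodesic from $\id$ to $\phi$ has a shadow of diameter greater than $\Delta$ in $\calF(\calA)$.
\end{theorem}

\begin{proof}
Enlarge $K$ and $C$ to be integers, and put $r=2K^2+C$. Since $\calF(\calA)$ is unbounded, there is a cyclically reduced primitive element $w\in\calA$ with
\begin{equation}\label{Eq:far}
d_\calA\big(\Theta_\calA(\id),w\big)>\Delta+M(2^r).
\end{equation}
Choose an automorphism $\psi$ that preserves $\calA$, sends $s_1$ to $w$, and fixes $s_{k+1},\dots,s_n$. Let $\delta$ be the transvection $s_n\mapsto s_ns_1$, and set
\[
t=2\Vert\psi\Vert+C+2,\qquad \phi=\psi\,\delta^t\,\psi^{-1}.
\]
Then $\phi$ fixes $s_1,\dots,s_{n-1}$ and sends $s_n$ to $u=s_nw^t$. Both $S$ and $\phi(S)$ contain $s_1,\dots,s_k$, so the shadows of $\id$ and $\phi$ are among these $k$ vertices, and are at distance at most $2$.

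Consider the overlap $\tau(X)=|\axis_X(w)\cap\axis_X(u)|/\ell_X(w)$. The words $w$ and $u=s_nw^t$ are cyclically reduced in $S$, and both axes in $T_S$ contain the segment from $w^{-t}$ to $1$. In $T_{\phi(S)}$, every edge of the axis of $u$ is labeled $u$, and no edge of the axis of $w$ is. Thus
\begin{equation}\label{Eq:ends}
\tau(S)\geq t\qquad\text{and}\qquad\tau\big(\phi(S)\big)=0 .
\end{equation}

Let $p$ be a $(K,C)$--quasi-geodesic with $p(0)=\id$ and $p(m)=\phi$. Then
\[
m\leq K\Vert\phi\Vert+C\leq K\big(t+2\Vert\psi\Vert+C\big)=2K(t-1).
\]
For $0\leq j\leq t-1$, let $\phi_j=p(\min\{2Kj,m\})$. These points begin at $\id$ and end at $\phi$, and consecutive ones are at distance at most $r$. If $\ell_{\phi_j(S)}(w)\geq2^r$ for all $j$, then Proposition~\ref{Prop:overlap} and induction give $\tau(\phi_j(S))\geq t-j$. For $j=t-1$ this contradicts \eqref{Eq:ends}.

Hence $\ell_{\phi_j(S)}(w)<2^r$ for some $j$. By Lemma~\ref{Lem:short}, the shadow $\Theta_\calA(\phi_j)$ is within $M(2^r)$ of $w$. By \eqref{Eq:far}, its distance from $\Theta_\calA(\id)$ is greater than $\Delta$.
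\end{proof}

\begin{remark}
As noted in \cite{QR}, back-tracking also occurs in the free splitting graph $\calS(\calA)$, where the shadow of a basis $X$ is the minimal $\calA$--invariant subtree of $T_X$. Indeed, $S$ and $\phi(S)$ have the same shadow there. Sending a splitting to a vertex group of a one-edge collapse defines a coarsely Lipschitz map $\calS(\calA)\to\calF(\calA)$; see \cite{KR} and \cite[Lemma 3.1]{BF}. Up to bounded error, $\Theta_\calA$ factors through this map, because a shortest primitive loop in the quotient graph is embedded and so misses an edge. The diameters of the shadows in $\calS(\calA)$ therefore tend to infinity with $\Delta$.
\end{remark}

\end{document}
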